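# The Pareschi–Popa generic vanishing criterion by clearing denominators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Pareschi–Popa criterion for generic vanishing with respect to an arbitrary integral transform, in its full generality. The hard implication is deduced from the easy one, applied to the cone of a single morphism. The proof uses no relative duality, no biduality and no estimates for Ext sheaves. Serre duality is used once, for the one condition whose statement involves a dual.

## 1. Introduction

We work over any field. We write $D(X)$ for the bounded derived category of coherent sheaves on $X$. Tensor products are derived, $\mathcal H^i$ denotes a cohomology sheaf, and $H^i$ denotes hypercohomology. The empty set has dimension $-\infty$ and codimension $+\infty$.

Let $X$ and $Y$ be projective varieties of dimensions $d$ and $g$, and let $p,q$ be the projections of $X\times Y$ to $X,Y$. Let $P$ be a perfect complex on $X\times Y$, that is, a bounded complex of vector bundles. Put
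$$\Phi_P(-)=Rq_*(p^*(-)\otimes P),\qquad \Psi_P(-)=Rp_*(q^*(-)\otimes P).$$
Let $P_y$ be the restriction of $P$ to $X_y=X\times\{y\}$. For $F\in D(X)$ put
$$V^i(F)=\{y\in Y: H^i(X_y,F\otimes P_y)\neq0\}.$$
If $X$ is Cohen–Macaulay, put $\Delta F=R\mathcal Hom(F,\omega_X)$.

**Theorem** (Pareschi–Popa [PP3, Theorem 3.7]). *Assume that $X$ and $Y$ are Cohen–Macaulay. Let $F\in D(X)$, let $k$ be an integer, and let $L$ be an ample line bundle on $Y$. The following are equivalent.*

1. *$\operatorname{codim}\operatorname{Supp}\mathcal H^i(\Phi_PF)\ge i-k$ for all $i$; that is, $F$ is $GV_{-k}$.*
2. *For $m\gg0$, one has $H^i(X,F\otimes\Psi_P(L^{-m})[g])=0$ for all $i>k$.*
3. *$\mathcal H^j(\Phi_{P^\vee\otimes q^*\omega_Y}(\Delta F))=0$ for all $j<d-k$.*
4. *$\operatorname{codim}V^i(F)\ge i-k$ for all $i$.*

Theorem A of [PP3] is the case where $X,Y$ are smooth and $P$ is a vector bundle. Then $\omega_Y$ is invertible and can be dropped from (3), and $\Psi_P(L^{-m})[g]$ is the bundle denoted $\widehat{L^{-m}}$ there.

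### Previous proofs

The subject begins with Green and Lazarsfeld [GL]. Hacon [Hac] proved (2)⇔(3)⇒(4) for sheaves on abelian varieties, with $k=0$. The general theorem is due to [PP3], and a shorter version for abelian varieties is in [PP1]. Schnell [Sch] gives a streamlined account of Hacon's case.

The simplest general proof I know is Popa's [Po, Theorem 4.1], which builds on [PP2, Theorem 2.2]. It applies Grothendieck duality for $q$ and then a local theorem: a complex $K$ satisfies $\operatorname{codim}\operatorname{Supp}\mathcal H^iK\ge i$ for all $i$ if and only if $R\mathcal Hom(K,\omega_Y)$ lies in degrees $\ge0$. This local theorem comes from the theory of perverse coherent sheaves [Ka, AB]. Bhatt, Schnell and Scholze [BSS, Lemma 2.8] give a short proof of it from the theory of dualizing complexes.

All these proofs pass from (2) to (1) through (3). They dualize, dualize back, and invoke the homological algebra of local rings.

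### What is new

The contribution of this note is a direct proof of (2)⇒(1), given in §3. Once this implication is known, no separate comparison of (1) and (3) is needed, and the machinery used for that comparison drops out.

| Ingredient | [PP3] | [Po] | Here |
|---|---|---|---|
| Relative Grothendieck duality | yes | yes | no |
| Biduality | yes | yes | no |
| $\operatorname{codim}\operatorname{Supp}\mathcal Ext^i(G,\omega_Y)\ge i$ | yes | yes | no |
| $\mathcal Ext^i(G,\omega_Y)=0$ for $i<\operatorname{codim}\operatorname{Supp}G$ | no | yes | no |
| Serre duality | yes | yes | only for (3) |
| Serre vanishing | yes | yes | yes |
| Vanishing above the dimension | yes | no | yes |
| Noether normalization | no | no | yes |

The argument also shows that **(1), (2) and (4) are equivalent for arbitrary projective varieties**, with no Cohen–Macaulay hypothesis and no duality of any kind. It does use the projectivity of $Y$, so it does not recover the later extension of (1)⇔(3) to non-projective $Y$ in [PP2, Po].

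## 2. Three standard facts

Let $Y$ be a projective scheme with an ample line bundle $L$, and write $K(m)=K\otimes L^m$. Following Foxby [Fo], define the dimension of $K\in D(Y)$ by
$$\dim K=\max_i\,\bigl(i+\dim\operatorname{Supp}\mathcal H^iK\bigr).$$

**(G) Grothendieck vanishing.** $H^j(Y,K)=0$ for $j>\dim K$.

**(S) Serre's theorem.** Let $E$ be a bounded below complex with coherent cohomology, and fix $j$. For $m\gg0$, the sheaf $\mathcal H^j(E)(m)$ is globally generated and
$$H^j(Y,E(m))=H^0(Y,\mathcal H^j(E)(m)).$$

For sheaves these are [Har, III.2.7, III.5.3] and the definition of ampleness. They follow for complexes from the spectral sequence $H^a(Y,\mathcal H^bE)\Rightarrow H^{a+b}(Y,E)$. In (G) all terms of total degree $j$ vanish. In (S) all terms with $a>0$ and $b\le j$ vanish.

**(D) Serre duality.** If $W$ is projective and Cohen–Macaulay of pure dimension $w$, and $E\in D(W)$, then
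$$H^j(W,R\mathcal Hom(E,\omega_W))\cong H^{w-j}(W,E)^*.$$

For sheaves see [Har, III.7.6]; the five lemma extends it to bounded complexes. We use it only for $W=X\times Y$, where $\omega_W=\omega_X\boxtimes\omega_Y$.

## 3. Grothendieck vanishing is sharp

**Proposition.** *Let $0\ne K\in D(Y)$ and $n=\dim K$. Then $H^n(Y,K(-m))\neq0$ for all $m\gg0$.*

*Proof.* Choose $i$ and an integral closed subscheme $Z\subset\operatorname{Supp}\mathcal H^iK$ of dimension $s=n-i$. Let $z$ be its generic point. Suppose for now that

$$Z\text{ carries a line bundle }T\text{ with }H^s(Z,T)\ne0.\tag{$*$}$$

We regard $T$ as a sheaf on $Y$. Its stalk $T_z$ is isomorphic to the residue field $\kappa(z)$.

*Step 1: clear denominators.* For $j>i$, the support of $\mathcal H^jK$ has dimension at most $n-j<s$, so it misses $z$. Thus $(\mathcal H^iK)_z$ is the top cohomology of $K_z$. By Nakayama's lemma it has $\kappa(z)$ as a quotient. This gives a morphism
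$$K_z\longrightarrow(\mathcal H^iK)_z[-i]\longrightarrow T_z[-i]$$
that is nonzero on $\mathcal H^i$.

Apply (S) to $E=R\mathcal Hom(K,T[-i])$ with $j=0$, and trivialize $L$ near $z$. It says that, for $m\gg0$, the germs of global morphisms $K(-m)\to T[-i]$ generate the $\mathcal O_{Y,z}$-module $\operatorname{Hom}(K_z,T_z[-i])$. These germs therefore cannot all be zero on $\mathcal H^i$. So there is a morphism
$$\varphi:K(-m)\longrightarrow T[-i]$$
such that $\mathcal H^i(\varphi)$ is nonzero at $z$, and hence surjective at $z$. The cokernel $Q$ of $\mathcal H^i(\varphi)$ is supported on a proper closed subset of $Z$.

*Step 2: apply (G) to the cone.* Complete $\varphi$ to a triangle $C\to K(-m)\to T[-i]\to C[1]$. For $j\neq i+1$, the sheaf $\mathcal H^jC$ embeds in $\mathcal H^j(K)(-m)$. In the remaining degree there is an exact sequence
$$0\to Q\to\mathcal H^{i+1}C\to\mathcal H^{i+1}(K)(-m)\to0.$$
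Since $(i+1)+\dim\operatorname{Supp}Q\le i+s=n$, we get $\dim C\le n$. By (G), the last term of the exact sequence
$$H^n(Y,K(-m))\longrightarrow H^s(Z,T)\longrightarrow H^{n+1}(Y,C)$$
vanishes. The middle term is nonzero, so the first term is nonzero.

*Step 3: $(*)$ always holds.* It holds for $\mathbb P^s$, with $T=\mathcal O(-s-1)$. For any $Z$, Noether normalization gives a finite surjection $\pi:Z\to\mathbb P^s$. The sheaf $\pi_*\mathcal O_Z$ has support $\mathbb P^s$, so Steps 1 and 2 apply to it. They give
$$H^s(Z,\pi^*\mathcal O(-r))=H^s(\mathbb P^s,(\pi_*\mathcal O_Z)(-r))\ne0\qquad(r\gg0).$$
Take $T=\pi^*\mathcal O(-r)$. ∎

The statement of the Proposition is not new. For Cohen–Macaulay $Y$ it is essentially [Po, Lemma 4.2], where it is deduced from the local theorem recalled in §1. It is the projective analogue of Grothendieck's non-vanishing theorem in local cohomology, which has elementary proofs for modules [MS, Pu]. For a single sheaf, combining a finite projection with the right exactness of top cohomology is a classical device. Step 1 is what makes that device work for a complex.

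## 4. Proof of the Theorem

Put $G=p^*F\otimes P$ and $K=Rq_*G=\Phi_PF$. Condition (1) says exactly that $\dim K\le g+k$.

**(1)⇔(2).** The projection formula for $p$ and for $q$ gives
$$H^i(X,F\otimes\Psi_P(L^{-m})[g])=H^{g+i}(X\times Y,G\otimes q^*L^{-m})=H^{g+i}(Y,K(-m)).\tag{$\dagger$}$$
If $\dim K\le g+k$, then by (G) these groups vanish for all $i>k$ and all $m$. If $\dim K>g+k$, then by the Proposition the group with $i=\dim K-g>k$ is nonzero for all $m\gg0$.

**(1)⇔(4).** We use the usual Nakayama argument (compare [BSS, §3]). The Čech complex of $G$ for a finite affine cover of $X$ represents $K_y$ by a bounded complex of flat $\mathcal O_{Y,y}$-modules. Tensoring it with $\kappa(y)$ gives the Čech complex of $F\otimes P_y$.

If $K_y$ is exact, so is this second complex. Otherwise, right exactness and Nakayama's lemma show that the two complexes have their top nonzero cohomology in the same degree. Hence, for every $i$,
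$$\bigcup_{j\ge i}\operatorname{Supp}\mathcal H^jK=\bigcup_{j\ge i}V^j(F).$$
Each of (1) and (4) says that this set has codimension at least $i-k$ for every $i$.

**(2)⇔(3).** Only here do we use that $X$ and $Y$ are Cohen–Macaulay. We have
$$R\mathcal Hom(G,\omega_{X\times Y})=p^*\Delta F\otimes P^\vee\otimes q^*\omega_Y,$$
as one sees by resolving $F$ by vector bundles and using that $\boxtimes$ is exact over a field. The direct image of this complex under $q$ is the bounded below complex $E=\Phi_{P^\vee\otimes q^*\omega_Y}(\Delta F)$. By (D),
$$H^{d-i}(Y,E(m))\cong H^{g+i}(X\times Y,G\otimes q^*L^{-m})^*.$$
By $(\dagger)$, condition (2) therefore says that, for $m\gg0$, we have $H^j(Y,E(m))=0$ for all $j<d-k$. Only finitely many such $j$ matter, since $E$ is bounded below. By (S), this is equivalent to $\mathcal H^jE=0$ for all $j<d-k$, which is (3). ∎

## 5. The main application

The proof of the Theorem is complete. For convenience we recall how the main application in [PP3] follows, using only the duality-free implication (2)⇒(1). The reduction is that of Hacon and Pareschi–Popa, and no novelty is claimed for it.

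**Corollary.** *Let $X$ be a smooth complex projective variety of dimension $d$, with Albanese map $a:X\to A$ and $\dim a(X)=d-k$. Let $B$ be a line bundle and $D$ an effective $\mathbb Q$-divisor such that $N=B-D$ is nef. Let $\nu$ be the numerical dimension of $N$ on a general fibre of $a$. Then $F=\omega_X\otimes B\otimes\mathcal J(D)$ is $GV_{-(k-\nu)}$ with respect to the Poincaré bundle on $X\times\widehat A$.*

The numerical dimension is nonnegative and at least the Iitaka dimension, so this contains [PP3, Theorem B].

*Proof.* We use the following form of Nadel vanishing, valid for any $X,B,D$ as above:

> If $N^r\cdot H^{d-r}>0$ for an ample divisor $H$, then $H^i(X,\omega_X\otimes B\otimes\mathcal J(D))=0$ for $i>d-r$.

For $r=0$ this is trivial, and for $r=d$ it is [La, 9.4.8]. Otherwise replace $H$ by a general member of a very ample multiple. By generic restriction of multiplier ideals [La, 9.5.9], there is an exact sequence
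$$0\to F\to F(H)\to\omega_H\otimes B|_H\otimes\mathcal J(D|_H)\to0.$$
The middle term has no higher cohomology because $N+H$ is ample. The statement follows by induction on $d$.

Let $M$ be ample on $\widehat A$. By [Mu, Proposition 3.11], its inverse has as Fourier transform a vector bundle $\widehat{M^{-1}}$ on $A$, and there is an isogeny $u:\widehat A\to A$ such that $u^*\widehat{M^{-1}}$ is a sum of copies of $M$. By base change, condition (2) asks for
$$H^i(X,F\otimes a^*\widehat{M^{-1}})=0\qquad(i>k-\nu).$$

Let $X'=X\times_A\widehat A$, with projections $\psi:X'\to X$ and $b:X'\to\widehat A$. Since $\psi$ is finite étale, pullback is injective on cohomology, and $\psi^*F=\omega_{X'}\otimes\psi^*B\otimes\mathcal J(\psi^*D)$ by [La, 9.5.44]. It therefore suffices to show that $H^i(X',\psi^*F\otimes b^*M)=0$ for $i>k-\nu$.

Choose an ample divisor $H$ on $X$, and an ample $\mathbb Q$-divisor $\Theta$ on $A$ with $M-u^*\Theta$ ample. Intersection numbers of nef classes are nonnegative, so on each component of $X'$,
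$$(\psi^*N+b^*M)^{d-k+\nu}\cdot(\psi^*H)^{k-\nu}\ \ge\ (a^*\Theta)^{d-k}\cdot N^\nu\cdot H^{k-\nu}>0.$$
The vanishing statement above, applied on $X'$ with $r=d-k+\nu$, finishes the proof. ∎
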